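# Threshold-free four-dimensional representation of differential decay rates at all orders in massless φ⁴ theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The Four-Dimensional Unsubtraction combines real and virtual corrections into one locally finite integrand at next-to-leading order. Its all-order extensions retain threshold singularities when the observable is differential. We show that for decays into massless particles these singularities disappear after a change of variables, which turns the cuts of a graph into the equipotentials of an electrical network. In massless φ⁴ theory we then build, at every order and for every Hölder-continuous infrared-safe observable, a locally renormalised four-dimensional integrand that needs neither contour deformation nor threshold subtraction. We prove that it is absolutely integrable, reproduces dimensional regularisation, and can be sampled with finite variance. The change of variables holds in any massless theory, but the convergence proof does not cover gauge theories.

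## 1 Introduction

The Four-Dimensional Unsubtraction (FDU) [1,2] uses the Loop-Tree Duality [3] to cancel infrared (IR) and ultraviolet (UV) singularities before integration. The thesis [1] develops it at next-to-leading order (NLO) and renormalises a two-loop amplitude locally, below threshold. It leaves the extension of FDU to higher orders open.

The idea of summing all the cuts of a graph under one integral, due to Soper [4], has since been taken to all orders in Local Unitarity [5], in time-ordered perturbation theory [6] and through vacuum amplitudes [7]. It has also reached hadronic initial states at NLO [8]. These formulations apply to gauge theories, but they have two limitations.

- For a differential observable, the thresholds of the loop amplitudes in general survive in the sum over cuts. They require contour deformation [9] or subtraction [10]. Their intersections with each other and with IR singularities are a major difficulty already at NLO [11].
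- Finiteness rests on power counting near singular surfaces. To our knowledge, it has not been proved that the complete renormalised integrand is absolutely integrable, or that its Monte Carlo integration has finite variance.

We remove both limitations for the decay of a scalar source in massless φ⁴ theory, at any order and multiplicity. The differential rate becomes a sum of *Euclidean* parametric integrals of uncut graphs, with logarithmic weights and a Gaussian average of the observable.

Several ingredients are known. The change of variables is a parametric form of the conformal map between final states and light-front wave functions, used by Hofman and Maldacena, by Hatta and, graph by graph, by Mueller [12]. The circuit analogy is classical [13], and a different description of cuts in parameter space is given in [14]. We split the observable as in projection-to-Born [15], renormalise with the effective expansion [16], and use Hepp sectors and their sampling [17]. What is new is the resulting integrand for the sum over cuts and the proof of its convergence.

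Section 2 fixes the notation, and Section 3 derives the duality between cuts and equipotentials. Sections 4 and 5 treat collinear and UV singularities. The main result is stated and checked at NLO in Section 6, and proved in Section 7. We conclude in Section 8.

## 2 Decay rates and electrical networks

We use dimensional regularisation (DREG) with $d=4-2\epsilon$, and light-cone components with $p^2=p^+p^--k^2$. The source has $P^+=1$ and no transverse momentum. It decays into massless particles with fractions $z_i=p_i^+$ and transverse momenta $k_i$, so that $s=P^2=\sum_ik_i^2/z_i$. We define

$$\sigma(s)=\frac1{2\pi}\sum_n\frac1{n!}\int d\Phi_n\,|\mathcal M_n|^2\,\mathcal O\,,\qquad \mathcal S(A)=A\int_0^\infty ds\,e^{-As}\,\sigma(s)\,.\tag{1}$$

The weighted decay rate is $\pi\sigma/\sqrt s$.

The observable $\mathcal O$ is a symmetric function of the $z_i$ and $k_i/\sqrt s$, that is, of the rest-frame momenta $p_i$ in units of $\sqrt s$. For $d\ne4$ it is evaluated on the two physical components of the $k_i$, with $s$ recomputed from them. We make two assumptions:

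- **(O1)** $\mathcal O$ does not change when a particle is split into collinear ones.
- **(O2)** At each multiplicity, $|\mathcal O(p)-\mathcal O(p')|\le C(\sum_i|p_i-p_i'|)^\eta$ for some $0<\eta\le1$.

Thrust, the $C$-parameter, smoothed histogram bins of these, and energy correlators with Hölder angular weights all qualify.

Let $G$ be a graph with $|G|$ lines, $L$ loops and two terminal vertices, $0$ and $1$. Regard its Schwinger parameters $\alpha_e$ as resistances. Let $\mathcal U$ be the first Symanzik polynomial, $R$ the resistance between the terminals, and $h_v$ the potentials with $h_0=0$ and $h_1=1$.

For $0<u<1$, the lines $e=(v,v')$ with $h_v<u<h_{v'}$ form a cut $c(\alpha,u)$. Both sides of it are connected, by the maximum principle. The currents through the cut,

$$z_e=R\,(h_{v'}-h_v)/\alpha_e\,,$$

are positive and add up to one.

Next, subdivide each cut line at its point of potential $u$. Put a transverse Gaussian field $b$ on the subdivided network, vanishing at the terminals, with density proportional to $\exp[-u(1-u)AR\sum(\Delta b)^2/\alpha]$. If $b_e$ is its value at the cut point of $e$, set

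$$k_e=z_e\Big(b_e-\sum_{e'\in c}z_{e'}b_{e'}\Big)\,.\tag{2}$$

We write $\langle\cdot\rangle$ for the average over $b$. Finally, for all vertices and lines, define

$$y_v=\frac{i\,(h_v-u)}{\sqrt{u(1-u)}}\,,\qquad \beta_e=\frac{A\,\alpha_e}{R\,y_vy_{v'}}\,,\tag{3}$$

with $\arg y_v=\pm\pi/2$ and $\arg\beta_e=-\arg y_v-\arg y_{v'}$. Note that $y_0y_1=1$. On a cut line $\beta_e$ is positive, and

$$z_e\beta_e=A\,u(1-u)\Big(\frac1{u-h_v}+\frac1{h_{v'}-u}\Big)\ge A\,.\tag{4}$$

## 3 Duality between cuts and equipotentials

Assume that every line of $G$ lies on a self-avoiding path between the terminals, so that no current vanishes identically. Take a cut $c$ with $n$ lines that splits $G$ into connected parts $G_-\ni0$ and $G_+\ni1$. Give the cut lines masses $M_e$. Give the uncut lines the Euclidean propagator $\int_0^\infty d\beta\,D(\beta)e^{-\beta p^2}$, where $D$ is a finite sum of powers.

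Let $\sigma_{G,c}[F]$ be the contribution of this cut to $\sigma$, without couplings and symmetry factors, and with $\mathcal O$ replaced by a function $F$ of the $z_e,k_e$. For a vertex of valence $n_v$, put $\nu_v=(d-2)n_v/2-d$. For a terminal, put $\nu_v=(d-2)(n_v-1)/2$.

**Proposition.** For every $u\in(0,1)$,

$$\int_0^\infty\! ds\,e^{-As}\sigma_{G,c}[F]=\int\limits_{c(\alpha,u)=c}\!\frac{d\alpha\;\delta(A-R)}{(4\pi)^{dL/2}\,\mathcal U^{d/2}}\prod_vy_v^{\nu_v}\prod_{e\notin c}D(\beta_e)\prod_{e\in c}e^{-\beta_eM_e^2}\,\langle F\rangle\,,\tag{5}$$

provided the right-hand side converges absolutely for each term of $D$.

*Proof.* **Rotation.** Give the uncut lines parameters $\bar\beta_e>0$. Let $\mathcal G_\mp$ be the Green function of the network $G_\mp$, grounded at its terminal. Write $\mathcal G_\mp^{ee'}$ for its value at the end points of two cut lines.

The parametric amplitude depends on the momenta through $\mathcal V_-=\sum\mathcal G_-^{ee'}p_e\cdot p_{e'}$. This is non-negative, because the entries of $\mathcal G_-$ are non-negative and all the $p_e$ lie in the forward cone. The Feynman denominator $-\mathcal V_--i0$ therefore never changes sign. By homogeneity,

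$$\mathcal M_-=\frac{e^{i\pi\omega_-}}{(4\pi)^{dL_-/2}}\int\frac{d\bar\beta}{\mathcal U_-^{d/2}}\prod_eD(e^{i\pi}\bar\beta_e)\,e^{-\mathcal V_-}\,,\qquad\omega_\mp=|G_\mp|-\frac d2L_\mp\,.$$

The conjugate amplitude has the opposite phases. The phase space is

$$\frac{ds}{2\pi}\,d\Phi_n=[2(2\pi)^{d-1}]^{1-n}\,\delta\Big(1-\sum z\Big)\,\delta^{d-2}\Big(\sum k\Big)\prod_{e\in c}\frac{dz_e\,d^{d-2}k_e}{z_e}\,.$$

Set $A_-=(1-u)A$ and $A_+=uA$. For $v\in G_\mp$, let $x_v-A_\mp$ be the potential at $v$ when the currents $z_e$ are injected at the ends of the cut lines. On a cut line, put $\bar\beta_e=(x_v+x_{v'})/z_e$. Then

$$As+\mathcal V_-+\mathcal V_+=\sum_{e\in c}\bar\beta_eM_e^2+K(k)\,,\qquad K(k)=\sum_{e\in c}\bar\beta_ek_e^2-\sum_{e,e'}(\mathcal G_-^{ee'}+\mathcal G_+^{ee'})\,k_e\cdot k_{e'}\,.$$

For arbitrary $k$ we have $K=A\sum k_e^2/z_e+\mathcal V_-+\mathcal V_+$, evaluated on massless momenta. Since the $\mathcal V_\mp$ are Lorentz invariant and the $\mathcal G_\mp$ are positive semi-definite,

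$$A\sum_e\frac{k_e^2}{z_e}\le K(k)\le\sum_e\bar\beta_ek_e^2\,,\qquad K(k+zB)=K(k)+AB^2\quad\text{if }\sum_ek_e=0\,.\tag{6}$$

**Inversion.** Define $\tau_v=\mp1/x_v$ on $G_\mp$, and $r_e=\bar\beta_e|\tau_v\tau_{v'}|$ on all lines. Let $J$ be the unit flow from $0$ to $1$ that equals $z_e$ on the cut and follows Kirchhoff's laws in $G_\mp$. On each of the three kinds of line one finds

$$\tau_{v'}-\tau_v=r_eJ_e\,.$$

Thus $\tau$ is the potential of the *uncut* network with resistances $r$. Its total resistance is $R_0=1/A_-+1/A_+=1/(u(1-u)A)$, and $\tau_v=R_0(h_v-u)$. These steps are reversible, so $(\bar\beta,z)\mapsto r$ is a bijection onto the set where $R(r)=R_0$ and $c(r,u)=c$.

**Jacobian.** For a network with given external currents and one grounded vertex,

$$1=\mathcal U\int d^LJ\,d\tau\prod_e\delta(\tau_{v'}-\tau_v-r_eJ_e)\,.$$

Integrating over $r$ gives $dr=\mathcal U\,d^LJ\,d\tau/\prod|J_e|$. We apply this to $G$ and to $G_\mp$, and use $|dx_v|=|d\tau_v|/\tau_v^2$:

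$$\frac{\prod_{e\notin c}d\bar\beta_e}{\mathcal U_-\mathcal U_+}\,\delta\Big(1-\sum z\Big)\prod_{e\in c}\frac{dz_e}{z_e}=\frac{dr\,\delta(R(r)-R_0)}{\mathcal U(r)}\prod_{v\ne0,1}\tau_v^{-2}\,.\tag{7}$$

**Transverse momenta.** Consider $\mathcal E=\sum(\Delta b)^2/r$ on the subdivided network. The two segments of a cut line have resistances $|\tau_v|/z_e$ and $|\tau_{v'}|/z_e$. Substitute $b_v=|\tau_v|X_v$ and $k_e=z_eb_e$. On an uncut line,

$$(b_v-b_{v'})^2=|\tau_v\tau_{v'}|(X_v-X_{v'})^2+(|\tau_v|-|\tau_{v'}|)(|\tau_v|X_v^2-|\tau_{v'}|X_{v'}^2)\,.$$

The terms in $|\tau_v|X_v^2$, including those from the cut segments, cancel by current conservation. What remains is

$$\mathcal E=\sum_{e\notin c}\frac{(\Delta X)^2}{\bar\beta_e}-2\sum_{e\in c}k_e\cdot(X_v+X_{v'})+\sum_{e\in c}\bar\beta_ek_e^2\,.$$

Integrating $e^{-\mathcal E}$ over $X$ leaves a multiple of $e^{-K}$. By (6) the total transverse momentum decouples, so the relative momenta are distributed as in (2).

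To fix the normalisation, compute $\int e^{-\mathcal E}$ in both sets of variables. By the matrix-tree theorem, the determinant is $\mathcal UR_0/\prod r$ for $b$, with the product taken over all segments. For $X$ the determinants are $\mathcal U_\mp/\prod\bar\beta$. Using $A/R_0=1/|\tau_0\tau_1|$, we get

$$\int dk\,\delta^{d-2}\Big(\sum k\Big)e^{-K}F=\Big(\pi^{n-1}\frac{\mathcal U_-\mathcal U_+}{\mathcal U}\Big)^{\frac{d-2}2}\prod_v|\tau_v|^{\nu_v}\prod_{v\ne0,1}\tau_v^2\;\langle F\rangle\,.\tag{8}$$

**Collecting factors.** In the product of (7), (8) and the amplitudes, $\mathcal U_\mp$ cancel and the constants give $(4\pi)^{-dL/2}$. Counting half-lines shows that

$$\omega_\mp=-\tfrac12\sum_{v\in G_\mp}\nu_v+\tfrac14(d-2)(n-1)\,.$$

The phases therefore turn $|\tau_v|^{\nu_v}$ into $(i\tau_v)^{\nu_v}$. Finally, set $r=(R_0/A)\alpha$, so that $i\tau_v=(R_0/A)^{1/2}y_v$ and $\bar\beta_e=|\beta_e|$. The powers of $R_0/A$ cancel because $\sum\nu_v=dL-2|G|+2$. ∎

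The domains in (5) tile the parameter space of the uncut graph, and no threshold denominator is left.

As an illustration, take two bubbles in series, with $F=1$ and middle potential $h$. The two cuts are $h<u$ and $h>u$. Up to a common factor, their sum is

$$\int_0^1dh\,[h(1-h)]^{\epsilon-1}y^{-2\epsilon}=(e^{i\pi\epsilon}+e^{-i\pi\epsilon})\frac{\Gamma(\epsilon)\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)}=\frac{\Gamma(\epsilon)^2}{\Gamma(2\epsilon)}\,.$$

This is the Euclidean integral without $y^{-2\epsilon}$, as the optical theorem requires.

## 4 Unsubtraction of collinear divergences

From now on the interaction is $\lambda\phi^4/4!$ and the source is $\phi^2/2$. Internal vertices have $\nu_v=-2\epsilon$, and the factors $y^\nu$ of the two terminals cancel.

We expand in skeleton graphs, whose lines carry the full renormalised propagator $\mathcal D$. The vertices carry $-\lambda_B$ and the sources $\zeta_B$, which include all the renormalisation constants. Two kinds of graph occur:

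- *roots*, which are graphs of the source two-point function;
- *branches*, which are one-particle irreducible self-energy graphs.

Count a source as two legs, and an amputated line as one. In a skeleton, every connected subgraph not containing both terminals has at least four legs. Every connected subgraph satisfies

$$\omega(\gamma):=|\gamma|-2L(\gamma)=\tfrac12\,\mathrm{legs}(\gamma)-2\,.\tag{9}$$

Thus $\omega=0$ for a root and $\omega=-1$ for a branch. Define $D$ and $N$ by

$$\mathcal D(p^2)=\int_0^\infty d\beta\,D(\beta)e^{-\beta p^2}\,,\qquad|\mathcal D(-s-i0)|^2=\int_0^\infty d\beta\,\beta N(\beta)e^{-\beta s}\,.$$

A cut skeleton line is either one on-shell particle or a cut branch between two full propagators. Its distribution in the mass is

$$Z_\phi^{-1}\delta(M^2)F+|\mathcal D(-M^2-i0)|^2\sum_B\sigma_B[F](M^2)\,.\tag{10}$$

Here $\sigma_B$ includes couplings, symmetry factors and the sum over cuts. If the line has plus momentum $Z$ and transverse momentum $k$, its products have components $(z_eZ,\;z_ek+k_e)$.

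For $\epsilon>0$ the second term of (10) is not integrable at $M^2=0$. As usual, we define it by analytic continuation: we insert a factor $(M^2)^\kappa$ with $\epsilon\ll\kappa\ll1$, and remove $\kappa$ before $\epsilon$.

Let $\Pi$ replace all the products of the line by one massless particle with the same $Z$ and $k$, and write $F=\Pi F+(1-\Pi)F$. The first part does not depend on the products. By Cutkosky's rule, it multiplies the spectral density of $\mathcal D$, whose Laplace transform is $D$. Integrating (10) against the factor $e^{-\beta M^2}$ from (5) therefore gives

$$D(\beta)\,\Pi F+\int_\beta^\infty dA\,(A-\beta)\,N(A-\beta)\sum_B\int_0^\infty ds\,e^{-As}\sigma_B[(1-\Pi)F](s)\,.\tag{11}$$

The term $-\Pi F$ plays the role of the unintegrated wave-function renormalisation in [1].

The inner integral in (11) is again of the form (5), so the construction can be iterated. The result is a sum over *trees*. A tree has a root, each line of which may carry one branch, and likewise for the lines of each branch. We call these graphs the *nodes* of the tree. A branch attached to a line $e$ has its own parameter $A=w\beta_e$, with $w>1$, and contributes only when $e$ is cut.

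## 5 Local ultraviolet renormalisation

Only logarithmic UV divergences remain. Define the effective vertex

$$\xi(a)=-\lambda_B+\sum_\gamma\frac{(-\lambda_B)^{L(\gamma)+1}}{\mathrm{Sym}(\gamma)\,(4\pi)^{dL(\gamma)/2}}\int_{0<\alpha_e<a}\frac{d\alpha}{\mathcal U_\gamma^{d/2}}\prod_eD(\alpha_e)\,,\tag{12}$$

where $\gamma$ runs over four-leg skeletons. Define $\zeta(a)$ in the same way for the source vertex.

We use the standard renormalisability of massless φ⁴ theory [18], namely that $\mathcal D$ and the vertex functions have finite limits as $\epsilon\to0$. Eq. (12) is the vertex function at zero momentum with modified propagators. The modification regulates the IR and is exponentially small at large momentum, so the usual counterterms make $\xi$ and $\zeta$ finite too.

At each order, $D$, $N$, $\xi$ and $\zeta$ are polynomials of bounded degree in $(a^\epsilon-1)/\epsilon$, where $a$ is their argument. Their coefficients therefore converge, and at $\epsilon=0$ they are polynomials in $\log a$. These four functions do not depend on the observable, and they fix the scheme. In $\overline{\rm MS}$, $D$ and $N$ equal $1+O(\lambda^2)$, and

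$$\xi=-\lambda+\frac{3\lambda^2\ell}{32\pi^2}+\dots\,,\qquad\zeta=1-\frac{\lambda\,\ell}{32\pi^2}+\dots\,,\qquad\ell=\log\frac{a\mu^2}2+\gamma_E+1\,.$$

Call a subgraph $\gamma$ of a node *short* if it is connected, has at least one line, has four legs, does not contain both terminals, and satisfies

$$\rho_\gamma=\frac{\max_{e\in\gamma}\alpha_e}{\min_{e\text{ adjacent to }\gamma}\alpha_e}<1\,.$$

Short subgraphs are components of the set of the $j$ smallest lines, for some $j$. Any two of them are therefore nested or disjoint.

We write (5) projectively, using the homogeneous variables (3). Let $T_\gamma$ replace $\mathcal U$ by $\mathcal U_\gamma\mathcal U_{G/\gamma}$, and compute $R$, $h$, $z$ and $b$ on the contracted network $G/\gamma$. The vertices of $\gamma$ take the potential of the contracted vertex, and its lines are never cut.

Insert $1=\prod_{\gamma\text{ short}}[(1-T_\gamma)+T_\gamma]$ and expand. Classify the terms by the maximal subgraphs for which $T_\gamma$ was chosen. Inside these, the remaining choices add up to one. Outside, the factors $1-T_{\gamma'}$ run over the short subgraphs of the contracted graph. Contracting or inserting a four-leg skeleton preserves the skeleton property, so each vertex $v$ of the contracted graph receives the sum of all insertions.

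The parameters of an insertion range up to the smallest parameter at $v$. Rescale them by $A/(Ry_v^2)$. Since $\gamma$ has $L(\gamma)+1$ vertices, all its factors $y^\nu$ but one cancel. The sum of the insertions is then

$$y_v^{\nu_v}\,\xi(a_v/y_v^2)\,,\qquad a_v=\frac AR\min_{e\ni v}\alpha_e\,,$$

with $\zeta$ in place of $\xi$ at a source. In other words, we may replace the bare vertices by effective ones, provided we apply $1-T_\gamma$ for every short subgraph.

## 6 Four-dimensional representation

Each node has the following variables:

- projective parameters $\alpha$, with measure $d\alpha\,\delta(1-\sum\alpha)$;
- a level $u$, which we average uniformly over $(1/3,2/3)$;
- standard Gaussian two-vectors $g_e$, one for each line.

We obtain the $b_e$ from the $g_e$ of the cut lines through the Cholesky factor of their covariance, in a fixed order of the lines. The weight of a node is

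$$W_G=\frac{R^{-\omega(G)}}{\mathrm{Sym}(G)\,(4\pi)^{2L}\,\mathcal U^2}\;E_G\prod_v\xi(a_v/y_v^2)\prod_eD(\beta_e)\,,\tag{13}$$

with $\zeta$ at the sources. The factor

$$E_G=(4\pi A/R)^{\epsilon L}\,\mathcal U^\epsilon\prod_{v\ne0,1}y_v^{-2\epsilon}$$

equals one in four dimensions. On a line that carries a branch, $D(\beta_e)$ is replaced by $N((w-1)\beta_e)$ if the line is cut, and by zero otherwise.

Sections 3 to 5 give $\mathcal S(A)=\sum_{\mathcal T}\int I_{\mathcal T}$, where the integrand of a tree is

$$I_{\mathcal T}=\prod_{\gamma\text{ short}}(1-T_\gamma)\Bigg[\prod_{\text{nodes}}W_G\prod_{\text{branches}}\frac{w_B-1}{w_B^2}\prod_{\text{branches}}(1-\Pi_B)\,\mathcal O\Bigg]\,.\tag{14}$$

The operators $T_\gamma$ act at fixed $u$, $g$ and $w$. Each order in $\lambda$ involves finitely many trees.

**Theorem.** Let $\mathcal O$ satisfy (O1) and (O2). At every order in $\lambda$:

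1. Each $I_{\mathcal T}$ is absolutely integrable at $\epsilon=0$. The sum of these four-dimensional integrals is the $\epsilon\to0$ limit of $\mathcal S(A)$ in DREG.
2. The rate at fixed energy is
$$\sigma(Q^2)=\frac1{\Gamma(1-A\partial_A)}\,\mathcal S(A)\Big|_{A=1/Q^2}\,.\tag{15}$$
The operator may be applied to the integrand, which is a polynomial in $\log A$.
3. For every finite $q\ge1$ there is a $\chi>0$ for which the following sampling gives Monte Carlo weights with finite $q$-th moment. In each node, choose an ordering of the $\alpha_e$ uniformly, and draw the ratios $t$ of consecutive parameters with density $\chi t^{\chi-1}$. Draw each $w$ with density $\chi w^{-1-\chi}$.

All the integration variables are real. Inside the domain, the only unbounded factors are powers of $\log|h_v-u|$.

As a check, consider NLO with $\mathcal O=1$, and let $\sigma_0=1/(32\pi^2)$. In the one-loop root, $z$ is uniform and $a_0=a_1=A/\max(z,1-z)$. This root gives

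$$\sigma_0\Big\{1-\frac\lambda{16\pi^2}\big[\log(A\mu^2)+\gamma_E+2-2\log2\big]\Big\}\,.$$

For two bubbles in series, the subtraction cancels the integrand whenever one bubble is short. Integrating the ratio of their resistances over the remaining window gives $-2\log2\;\sigma_0\lambda/(16\pi^2)$. Adding the two and applying (15), we recover the known result

$$\sigma(Q^2)=\sigma_0\Big[1-\frac\lambda{16\pi^2}\Big(2-\log\frac{Q^2}{\mu^2}\Big)\Big]\,.$$

The first branch is the sunrise, for which $R/\mathcal U^2$ integrates to $1/2$. The coefficient of $dw/w$ at large $w$ is then $\lambda^2/(12(4\pi)^4)$, the two-loop anomalous dimension of the field.

## 7 Cancellation of singularities at all orders

Constants $C$ below may depend on the tree, $\mathcal O$, $q$ and $A\mu^2$, but not on the integration variables or on small $\epsilon$.

### 7.1 Contraction of a short subgraph

**Lemma.** Let $\gamma$ be short, with $\rho=\rho_\gamma$. Under contraction of $\gamma$:

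- (a) $\mathcal U/(\mathcal U_\gamma\mathcal U_{G/\gamma})$ and $R/R_{G/\gamma}$ lie in $[1,1+C\rho]$.
- (b) Each $h_v$ changes by at most $C\rho$.
- (c) If all $|h_v-u|\ge\delta$ and $\rho/\delta$ is small enough, the cut does not change. The quantities $z_e$, $y_v$, $\beta_e$ and the covariance form of the $b_e$ change by factors $1+O(\rho/\delta)$.

*Proof.* A flow on $G/\gamma$ can be extended through $\gamma$ at an energy cost of at most

$$C\max_{e\in\gamma}\alpha_e\sum_{e\text{ adjacent}}J_e^2\le C\rho\sum_{e\notin\gamma}\alpha_eJ_e^2\,.$$

Now $R$ is the minimal energy of a unit flow, and $\mathcal U$ is the determinant of the energy on the cycle space. The latter equals $\mathcal U_\gamma$ times the determinant of the minimal energy on the cycles of $G/\gamma$. This proves (a).

The current in an adjacent line is at most $1/\alpha_e$, so $h$ varies by at most $C\rho$ over $\gamma$. Hence $h$ solves Kirchhoff's laws on $G/\gamma$ with batteries of voltage $O(\rho)$ in the adjacent lines. By the maximum principle, a battery shifts no potential by more than its own voltage. This proves (b).

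The claims in (c) about the cut, $z$, $y$ and $\beta$ follow from (a) and (b). The covariance form is proportional to the minimal energy of a flow from given charges at the cut points to the terminals. Each segment of a cut line has resistance at least $\delta\alpha_e$, which changes by a factor $1+O(\rho/\delta)$. Extending a flow through $\gamma$ therefore adds a relative cost $O(\rho/\delta)$. ∎

The proof also applies after other short subgraphs have been contracted, and part (a) applies inside a contracted subgraph.

### 7.2 Bound on the integrand

Expand (14) as a sum over sets $\mathcal F$ of contracted short subgraphs. Let $\|\cdot\|_q$ be the $L^q$ norm over all the $u$ and $g$. Define

$$m=\prod_{\text{nodes}}\frac{R^{-\omega(G)}}{\mathcal U^2}\prod_B\frac{w_B-1}{w_B^2}\,,\qquad\Lambda=\sum_e\log\frac{\alpha_{\max}}{\alpha_e}+\sum_B\big(\log w_B+|\log(w_B-1)|\big)\,,$$

where $\alpha_{\max}$ is the largest parameter in the node of $e$. Let $\Lambda_u$ be the sum of $-\log|h_v-u|$ over all nodes, vertices and sets $\mathcal F$.

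The logarithm of every argument in (13) is bounded by $C(1+\Lambda+\Lambda_u)$. Hence, for any $\theta>0$ and small enough $\epsilon$, part (a) of the lemma bounds every term by

$$C\,m\,e^{\theta(\Lambda+\Lambda_u)}\,.\tag{16}$$

The same bound holds after differentiating a weight with respect to the logarithm of its argument. Since $u$ is uniform and $h$ does not depend on it, $\Lambda_u$ has small exponential moments uniformly in $\alpha$.

We claim that if $\rho$ is any one of the numbers $\rho_\gamma$ or $w_B^{-1/2}$, then

$$\|I_{\mathcal T}\|_q\le C\,m\,e^{\theta\Lambda}\rho^{\eta_q}\,,\qquad\eta_q=\min\Big(\frac\eta4,\frac1{8q}\Big)\,.\tag{17}$$

By (16) we may assume that $\rho$ is small. Choose units in which the root has $A=1$, and set $\delta=\rho^{1/4}$. Call $(u,g)$ *good* if three conditions hold for every $\mathcal F$:

- all $|h_v-u|\ge\delta$;
- $|g|\le1/\delta$;
- $K(k)\ge\delta$ in the root.

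In the root, $2K(k)$ is a chi-squared variable with $2(n-1)\ge2$ degrees of freedom. The complement of the good set therefore has probability at most $C\delta$. By (16) and the Cauchy–Schwarz inequality, it contributes at most $C\,m\,e^{\theta\Lambda}\delta^{1/(2q)}$ to the norm, in agreement with (17).

**Kinematics on the good set.** Describe a particle by its plus momentum $Z$ and by $\psi=k/\sqrt Z$, so that $s=\sum\psi^2$. The products of a line $(Z,\psi)$ are

$$Z'=z_eZ\,,\qquad\psi'=\sqrt{z_e}\,\psi+\frac{k_e}{\sqrt{z_eZ}}\,.\tag{18}$$

In each node $K(zb)=|g|^2/2$, with $g$ restricted to the cut lines. By (6), $A\sum z_eb_e^2\le|g|^2/2$, so the last term of (18) is at most $|g|/\sqrt{AZ}$.

By (4), the product $AZ$ of a branch is at least $w_B$ times that of its parent. Hence $AZ\ge1$ in every node, and $AZ\ge w_B$ in $B$ and in all its descendants.

Merging particles never increases $s$. Eqs. (4) and (6), applied to the root, then give $s\ge2\delta^2$ for every state that occurs in (14). By (O2), shifting the $\sqrt Z$ and $\psi$ by at most $\Delta$ changes $\mathcal O$ by at most $C(\Delta/\delta)^\eta$.

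**Collinear limit, $\rho=w_B^{-1/2}$.** By (18), the products of $B$ lie within $\Delta=C\rho/\delta$ of an exactly collinear configuration. By (O1), the value of $\mathcal O$ on that configuration is $\Pi_B\mathcal O$. The same holds after any of the other $\Pi$'s have acted. Each term thus gains a factor $C(\rho/\delta^2)^\eta\le C\rho^{\eta/4}$.

**UV limit, $\rho=\rho_\gamma$.** Pair the terms $\mathcal F$ and $\mathcal F\cup\{\gamma\}$, which have opposite signs. If $\gamma$ lies inside a member of $\mathcal F$, only $\mathcal U$ changes, and part (a) gives a factor $C\rho$.

Otherwise part (c) applies. The two terms have the same cut. All the fractions, all the arguments of the weights and all the parameters $A$ of later branches agree up to factors $1+O(\rho/\delta)$. The two Cholesky factors differ by right multiplication by $1+O(\rho/\delta)$, which amounts to shifting $g$ by $O(\rho|g|/\delta)$.

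The bound on $\sum z_eb_e^2$ and (18) then give $\Delta\le C\rho/\delta^2$. The pair gains a factor $C(\rho/\delta^3)^\eta=C\rho^{\eta/4}$. This proves (17).

### 7.3 Power counting

In each node, order the parameters as $\alpha_1<\dots<\alpha_{|G|}$ and put $t_j=\alpha_j/\alpha_{j+1}$. By homogeneity we may set $\alpha_{|G|}=1$. Let $G_j$ consist of the first $j$ lines, and let $j_*$ be the first index for which $G_j$ joins the terminals.

Up to bounded factors, $\mathcal U$ equals $\prod t_j^{L(G_j)}$ and $R$ equals $\alpha_{j_*}$. Therefore

$$\frac{R^{-\omega(G)}}{\mathcal U^2}\,d\alpha\le C\prod_{j<|G|}t_j^{\omega_j}\frac{dt_j}{t_j}\,,\qquad\omega_j=\begin{cases}\omega(G_j)\,,&j<j_*\,,\\\omega(G_j)-\omega(G)\,,&j\ge j_*\,.\end{cases}$$

For $j\ge j_*$, the component containing the terminals has more legs than $G$. All the other components have at least four legs, so (9) gives $\omega_j>0$.

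For $j<j_*$, (9) gives $\omega_j\ge0$. If $\omega_j=0$, then $G_j$ has a component with at least one line and four legs. This component is short and has $\rho_\gamma\le t_j$, so (17) holds with $\rho$ replaced by $t_j$.

Now take the geometric mean of the bounds (17) over all such $j$ and all the branches. Choose $\theta$ smaller than the resulting exponents. For some $\chi>0$, and uniformly for small $\epsilon$,

$$\|I_{\mathcal T}\|_q\,d\alpha\,dw\le C\prod_jt_j^{\chi-1}dt_j\prod_Bw_B^{-1-\chi}dw_B\,.\tag{19}$$

This proves absolute integrability. The right-hand side is proportional to the sampling density, so it also proves part 3.

### 7.4 The limit $\epsilon\to0$

We first justify the rearrangements of Sections 4 and 5 for small $\epsilon>0$. Without the UV subtractions, the factor $\mathcal U^\epsilon$ raises each vanishing $\omega_j$ to at least $\epsilon$. The bare weights add only non-negative powers of $t_j$ for $j<j_*$, and the other exponents remain positive. The singularities at $h_v=u$ are small powers, which are integrable uniformly in $\alpha$.

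The auxiliary regulator supplies a factor $((w-1)\beta_e)^{-\kappa}$, which makes the $w$ integrals converge for $\epsilon\ll\kappa\ll1$. It produces negative powers of $\beta_e$ only on cut lines, where $\beta_e\ge A$. All the integrals thus converge absolutely, and the Proposition and Fubini's theorem apply. Once every branch carries $1-\Pi_B$, the collinear estimate of Section 7.2 allows us to set $\kappa=0$.

Hence $\mathcal S(A)=\sum\int I_{\mathcal T}$ for small $\epsilon>0$. The integrand converges almost everywhere as $\epsilon\to0$, and the uniform bounds (16) and (19) allow dominated convergence. This proves part 1.

Finally, at fixed order, $\sigma(s)$ is a finite sum of powers $s^{-j\epsilon}$. Eq. (1) maps each of them to $\Gamma(1-j\epsilon)A^{j\epsilon}$, so (15) holds in $d$ dimensions. The function $\mathcal S$ is a polynomial of bounded degree in $(A^\epsilon-1)/\epsilon$ that converges for every $A$. Its coefficients therefore converge, and (15) survives the limit.

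At $\epsilon=0$, the observable does not depend on the $A$ of the root, so the integrand is a polynomial in $\log A$. On such polynomials the operator in (15) is a finite linear combination of evaluations at different values of $A$. It therefore preserves (19), which proves part 2. ∎

## 8 Conclusion

We have obtained a four-dimensional representation of differential decay rates at all orders in massless φ⁴ theory. All the cuts of a graph share the Schwinger parameters of the uncut Euclidean graph. Collinear and UV singularities cancel locally, and thresholds leave only the constant phases in $\log y_v$. The integrals converge absolutely and can be sampled with finite variance. The only external input is the set of Euclidean functions $D$, $N$, $\xi$ and $\zeta$, which generalise the scheme-fixing parameters of [1]. We have not implemented the method numerically.

The proof of (5) is a change of variables, so $F$ may also depend on the $\beta_e$. The identity therefore accommodates numerators, and removes the thresholds of $d$-dimensional decay rates in any massless theory. A cubic vertex, however, has $\nu_v=-1-\epsilon$, and additional IR singularities appear as poles at $u=h_v$. We have not proved that these cancel locally. That step is needed to extend the theorem to QCD. Massive particles and initial-state radiation also lie outside its scope.
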